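\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title{Rigidity in the Global Mirror Theorem for the Quintic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
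\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
The Landau-Ginzburg/Calabi-Yau correspondence for the quintic threefold is known for one particular symplectic transformation. We determine all bounded symplectic transformations that identify the genus-zero theories, along any path of analytic continuation, and we prove that the quantization of each of them identifies the descendant potentials in every genus $g\geq 2$. In genus one there is a single obstruction, a trace, which vanishes for every transformation with Laurent polynomial entries. Conversely, with no hypothesis in genus zero, the correspondence in any one positive genus forces it in all genera $g\geq2$, up to rescaling $\hbar$. We also show that the polynomial and quantized formulations of the correspondence are equivalent, and that genus zero fails to control genus one for the intersection of four quadrics.
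\end{abstract}

\maketitle

\section{Introduction}

The Landau-Ginzburg/Calabi-Yau correspondence compares the Gromov-Witten (GW) theory of the quintic threefold with the Fan-Jarvis-Ruan-Witten (FJRW) theory of the polynomial $x_0^5+\dots+x_4^5$. Chiodo and Ruan \cite{CR} established it in genus zero. By continuing periods along a specific path, they found a symplectic transformation $\U_{CR}$ that carries one Lagrangian cone to the other. They conjectured that its quantization, in the sense of Givental \cite{Giv2}, relates the two partition functions.

Guo and Ross \cite{GR2} proved this conjecture in genus one, as evidence that genus zero controls higher genus even without semisimplicity. Two recent preprints treat all genera. Guo, Janda, and Ruan \cite{GJR2} prove that the two genus-$g$ potentials are values of one polynomial in period data, a formulation that they expect to be equivalent to the quantized one. Chang, Chao, and Fan \cite{CCF} give a proof of the quantized statement for $\U_{CR}$, and note that part of their argument awaits independent verification.

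These results concern a single transformation. If genus zero really controls higher genus, then \emph{every} transformation that works in genus zero should work in all genera, and we will see that such transformations form an infinite-dimensional family. One can also ask whether an identity in one positive genus, such as that of Guo and Ross, controls the others. We answer both questions.

\begin{mainresult}[Theorem \ref{thm:main}]
Let $\U$ be any bounded linear symplectic isomorphism between the Givental spaces of the two theories, and continue the theories along arbitrary paths.
\begin{enumerate}
\item $\U$ can identify the genus-zero theories if and only if it is obtained from $\pm\U_{CR}$ by composing with a monodromy transformation, a loop that is the identity modulo terms of positive weight, and the string and grading symmetries.
\item Whenever it does so, $\widehat\U$ identifies the descendant potentials in every genus $g\geq2$. It identifies them in genus one if and only if an explicit trace vanishes. If $\U$ has Laurent polynomial entries, this trace is zero and the correspondence holds in all genera.
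\item If $\widehat\U$ identifies the potentials in a single positive genus, then it identifies them in every genus $g\geq2$, up to rescaling $\hbar$. If that genus is two, no rescaling is needed.
\end{enumerate}
\end{mainresult}

We do not assume that $\U$ preserves degrees, or even that it commutes with $z$. Among the degree-preserving transformations considered in \cite{CR}, we also determine exactly those for which the genus-one theorem of \cite{GR2} is true. Both the trace and the rescaling do occur. Moreover, the result is not a formal property of Calabi-Yau threefolds: part (2) is false for the intersection of four quadrics in $\bP^7$.

The all-genus correspondence for $\U_{CR}$ is an input, and it can be taken from either \cite{GJR2} or \cite{CCF}, because we prove that the two formulations are equivalent (Corollary \ref{cor:equiv}). Our statements about genus zero and one use neither preprint.

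Several ingredients come from earlier work. We use the description of quantization given by Coates and Iritani \cite{CI}. The interpretation of the holomorphic anomaly as a change of polarization is due to Witten \cite{Witten}; see also \cite{ABK,AMSY}. Dimension counts like the one in Proposition \ref{prop:graded} appear in \cite{CGL2,CCF}. Lemma \ref{lem:torelli} is related to Usui's generic Torelli theorem \cite{Usui}, and it uses differential invariants that were applied to Picard-Fuchs equations in \cite{LSW}. Part (3) depends on the Ax-Schanuel theorem of \cite{BCFN}, combined in the usual way with Goursat's lemma.

\subsection{Plan of the Paper}

Section \ref{sec:review} reviews the two theories. Section \ref{sec:quant} recalls quantization and states the main theorem. In Section \ref{sec:graphs} we reduce the graph sums to weight zero and compute the genus-one trace, and in Section \ref{sec:frames} we quantize the degree-preserving transformations. Section \ref{sec:zero} treats genus-zero correspondences, Section \ref{sec:positive} proves the converse, and Section \ref{sec:quadrics} contains the counterexample.

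\section{Review of Global Mirror Symmetry}\label{sec:review}

As in \cite{GR2}, whose normalization of correlators we follow, we use ambient insertions in GW theory and narrow insertions in FJRW theory. Both state spaces have a basis $\varphi_0,\dots,\varphi_3$ with $(\varphi_a,\varphi_b)=5\delta_{a+b,3}$, and we denote both by $H$. In both theories $\langle\varphi_0\psi\rangle_{1,1}=\chi/24$, where $\chi=-200$.

\subsection{Givental's Space and Its Grading}

Let $\cH=L^2(S^1,H)$, with orthonormal basis $\varphi_mz^k$ and symplectic form
\[
\Omega(f,f')=\frac1{2\pi i}\oint(f(-z),f'(z))\,dz.
\]
Write $\cH=\cH_+\oplus\cH_-$ according to whether $k\geq0$ or $k<0$, and let $[\,\cdot\,]_+$ be the first projection. We identify $p\in\cH_-$ with the covector $\Omega(p,\cdot)$ on $\cH_+$.

Give $\varphi_mz^k$ the \emph{weight} $m+k-1$. The weight-zero subspace $V$ is four-dimensional, with symplectic form $\omega=\Omega|_V$, and the weight-$j$ subspace is $\cH_j=z^jV$. We therefore expand elements of $\cH$ as $h=\sum z^jh_j$ with $h_j\in V$. Then
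\[
\Omega(h,k)=\sum_j(-1)^j\omega(h_j,k_{-j}),\qquad \cH_{\geq j}^\perp=\cH_{\geq1-j}.
\]
Set $V_\pm=V\cap\cH_\pm$ and $e=\varphi_3z^{-2}\in V_-$. With $e^\perp$ taken in $V$, we have
\begin{equation}\label{eq:Hminus}
\cH_-=\cH_{\leq-2}\oplus z^{-1}e^\perp\oplus V_-\oplus\bC ze.
\end{equation}
Define functions $x$ and $\tau$ on $V$ by $[v]_+=x(-z\varphi_0+\tau\varphi_1)$.

We will use the following symplectic automorphisms of $\cH$.
\begin{itemize}
\item The \emph{string symmetries} are $\re^{-\beta/z}$, for $\beta\in\bC$.
\item The \emph{grading symmetries} $\rho_a$, for $|a|=1$, act on $\cH_j$ by $a^j$.
\item A \emph{positive loop} is a bounded holomorphic map $G(z)=G_0+G_1z+\cdots$ from the unit disc to $\mathrm{End}(V)$ with $\omega(G(-z)v,G(z)v')=\omega(v,v')$. Its inverse is the $\omega$-adjoint of $G(-z)$, which is again a positive loop.
\item The constant loops $G\in\Sp(V)$ are called \emph{homogeneous}. They are the degree-preserving $\bC[z,z^{-1}]$-linear symplectic transformations.
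\end{itemize}

\subsection{Periods and Mirror Theorems}

Let $q=t^{-5}$ and $\theta=q\frac{d}{dq}$. The $V$-valued functions
\begin{align*}
\Pi^{CY}&=-z\sum_{d\geq0}q^{d-\varphi_1/z}\frac{\prod_{k=1}^{5d}(5\varphi_1-kz)}{\prod_{k=1}^d(\varphi_1-kz)^5}\qquad(\varphi_1^m=\varphi_m,\ \varphi_1^4=0),\\
\Pi^{LG}&=\frac15\sum_{m=0}^3\varphi_m(-z)^{1-m}\sum_{d\geq0}\frac{\Gamma(d+\frac{m+1}5)^5}{\Gamma(\frac{m+1}5)^5}\frac{t^{5d+m+1}}{(5d+m)!}
\end{align*}
are fundamental solutions of the Picard-Fuchs operator $\theta^4-5q\prod_{i=1}^4(5\theta+i)$. Using the path of \cite{CR}, we regard both as functions on the universal cover $\cB$ of $\cM=\bP^1\setminus\{0,5^{-5},\infty\}$. The transformation of Chiodo and Ruan is the element $\U_{CR}\in\Sp(V)$ with $\U_{CR}\Pi^{LG}=\Pi^{CY}$.

For a deck transformation $\delta$, write $\Pi^{CY}(\delta b)=M_\delta\Pi^{CY}(b)$. The $M_\delta$ form the monodromy group $\Gamma$, which is Zariski dense in $\Sp(V)$ \cite{BH}. The local monodromy is a single unipotent Jordan block at $0$, a transvection at $5^{-5}$, and of order five at $\infty$. The local system underlies the polarized variation of Hodge structure of the mirror quintic, and $\Pi^{CY}$ spans its Hodge line $F^3$ \cite{COGP}.

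A \emph{frame} is a function $\Pi=G\Pi^{CY}$ with $G\in\Sp(V)$. In any frame, put
\[
I_0=x(\Pi),\quad\tau=\tau(\Pi),\quad I_{11}=\theta\tau,\quad A_k=\frac{\theta^kI_{11}}{I_{11}},\quad B_k=\frac{\theta^kI_0}{I_0},\quad Y=\frac1{1-5^5q}.
\]
Neither $I_0$ nor $I_{11}$ vanishes identically. Let $f_g(\tau)$ denote the restriction of a genus-$g$ potential to the insertion $\tau\varphi_1$. Primes on $f_g$ denote $\tau$-derivatives, and genus-one potentials are always taken modulo constants.

\begin{theorem}[\cite{Giv1,LLY}, \cite{Zinger}, \cite{CGL1,CGL2,GJR1}]\label{thm:cy}
In the frame $\Pi^{CY}$, the GW potentials have the following properties. The graph of $d(x^2f_0)$ in $V$ is the cone over $\Pi$, and $f_0'''=5Y/(I_0^2I_{11}^3)$. Moreover,
\begin{align}
f_1&=\log\big(I_0^{\chi/24-2}I_{11}^{-1/2}Y^{1/12}q^{-25/12}\big),\label{eq:f1}\\
f_g&=\Big(\frac{I_0^2}{5Y}\Big)^{g-1}P_g(A_1,B_1,B_2,B_3,Y)\qquad(g\geq2),\label{eq:fg}
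\end{align}
where the $P_g$ are polynomials that satisfy the anomaly equations of Yamaguchi and Yau \cite{YY}:
\begin{gather}
-\partial_{A_1}P_g=\frac12\Big(\frac{5Y}{I_0^2}\Big)^{g-2}I_{11}^2\Big(f_{g-1}''+\sum_{i=1}^{g-1}f_i'f_{g-i}'\Big),\label{eq:hae1}\\
\big(-2\partial_{A_1}+\partial_{B_1}+(A_1+2B_1)\partial_{B_2}+(A_2+3A_1B_1+3B_2)\partial_{B_3}\big)P_g=0.\label{eq:hae2}
\end{gather}
\end{theorem}

The last coefficient in \eqref{eq:hae2} is usually written, after eliminating $A_2$, as $(B_1+Y-1)(A_1+2B_1)-B_2+\frac25(Y-1)$.

\begin{theorem}[Chiodo--Ruan \cite{CR}, Guo--Ross \cite{GR1}, Guo--Janda--Ruan \cite{GJR2}]\label{thm:lg}
In the frame $\Pi^{LG}$, the FJRW potentials have the following properties. The graph of $d(x^2f_0)$ is the cone over $\Pi$, formula \eqref{eq:f1} holds, and \eqref{eq:fg} holds with the same polynomials $P_g$.
\end{theorem}

The formula of \cite{GR1} agrees with \eqref{eq:f1} because the powers of $t$ cancel: $-\frac{31}3-\frac12+\frac5{12}+\frac{125}{12}=0$. The last assertion is Theorem 1.1 of \cite{GJR2}, which is stated there in an equivalent set of generators.

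\subsection{Descendant Potentials and Their Branches}

By a \emph{theory} $\D$ we mean a Lagrangian cone $\cL\subset\cH$ together with functions $F_g$ on $\cL$ for $g\geq1$. Where $\cL$ is the graph of $dF_0$ over $\cH_+$, we also view the $F_g$ as functions of $\bq\in\cH_+$. After the dilaton shift, the descendant potentials define theories $\D^{CY}$ and $\D^{LG}$. We say that a theory is \emph{of threefold type}, with frame $\Pi$ and small potentials $f_g$, if
\begin{gather}
\cL=\big\{\re^{-u/z}h\;:\;u\in\bC,\ h\in\cH_{\geq0},\ h_0\in\bC^*\Pi,\ \omega(h_0,h_1)=0\big\},\label{eq:cone}\\
F_g(\re^{-u/z}h)=x^{2-2g}f_g(\tau)-\delta_{g,1}\frac{\chi}{24}\log x\qquad(g\geq1),\label{eq:pot}
\end{gather}
where $x$ and $\tau$ are evaluated at $h_0$.

\begin{lemma}\label{lem:type}
The theories $\D^{CY}$ and $\D^{LG}$ are Taylor expansions of theories of threefold type.
\end{lemma}

\begin{proof}
The coefficient $y$ of $\varphi_0$ is the only coordinate of negative weight on $\cH_+$. By the dimension axiom, each $F_g$ has weight zero. On $y=0$ it therefore depends only on the $V_+$-component of $\bq$, and the dilaton equation gives \eqref{eq:pot} for $u=0$. For the same reason, on $y=0$ the point $h=\bq+dF_0(\bq)$ lies in $\cH_{\geq0}$, and $h_0$ lies on the graph of $d(x^2f_0)$.

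The string equation says that $\re^{-u/z}$ preserves $\cL$ and the $F_g$ with $g\geq1$, and that $\Omega(h/z,h)=-2\omega(h_0,h_1)$ vanishes. Since $\omega(h_0,e)=5x\neq0$, this determines the one remaining coefficient of $h$, that of $ze$. Finally, the string flow is transverse to $y=0$ because $x\neq0$.
\end{proof}

For any frame $\Pi$, let $\D^\Pi$ be the theory of threefold type whose small potentials are defined by \eqref{eq:f1} and \eqref{eq:fg}. Writing $h_0=c\,\Pi(b)$ with $b\in\cB$, we regard \eqref{eq:cone} as an immersed manifold that fibers over all of $\cB$. For $\Pi=\Pi^{CY}$ and $\Pi^{LG}$, this gives the analytic continuations of $\D^{CY}$ and $\D^{LG}$ along all paths.

We call the level sets of $u$ \emph{leaves}. The tangent space $T$ at a point $h$ of the leaf $u=0$ is spanned by $\partial_u=-h/z$ and the tangent space of the leaf. It contains $\cH_{\geq2}$, and its associated graded for the filtration $\cH_{\geq\bullet}$ is
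\begin{equation}\label{eq:grT}
\gr T=\bC z^{-1}h_0\oplus\langle\Pi,\theta\Pi\rangle\oplus zh_0^\perp\oplus\cH_{\geq2}.
\end{equation}
This is complementary to \eqref{eq:Hminus} exactly when $I_0I_{11}\neq0$ at $b$. A \emph{branch} is the germ of the theory at a point, with any value of $u$, where $I_0I_{11}\neq0$. A branch is a graph over an open subset of $\cH_+$, and its potentials are holomorphic there. Let $C_{g,n}$ be the $n$th derivative of $F_g$ in the coordinates $\cH_+$, for $2g-2+n>0$.

\begin{lemma}\label{lem:basic}
The following hold for a branch of a theory of threefold type.
\begin{enumerate}
\item[(a)] For fixed $j$ and distinct values of $u$, the spaces $\re^{-u/z}\cH_{\geq j}$ are linearly independent.
\item[(b)] The closed span of any open piece of a leaf is $\re^{-u/z}\cH_{\geq0}$.
\item[(c)] Let $v_1,\dots,v_n\in\cH_+$ be homogeneous, of total weight $w$. On the leaf $u=0$, the function $C_{g,n}(v_1,\dots,v_n)$ vanishes if $w>0$, and it depends only on $h_0$ if $w=0$.
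\item[(d)] For $g\geq1$, the function $F_g(\bq)$ depends only on the $\varphi_0$- and $\varphi_1$-components of $\bq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A relation on the circle holds on the punctured disc, by comparison of Laurent coefficients. The functions $\re^{-u/z}$ are linearly independent over the germs meromorphic at $0$.

(b) For $u=0$, the closed span contains the tangent directions $\cH_{\geq2}$ and $zh_0^\perp$, and the vectors $h_0$ span $V$.

(c) The theory is invariant under $\rho_a$, so the value at $\rho_ah$ is $a^{-w}$ times the value at $h$. The point $\sum a^jz^jh_j$ stays on the leaf for $|a|\leq1$, so this function of $a$ extends holomorphically to the disc. Its value at $a=0$ is the value at $h_0$.

(d) The function $u$ is determined by the vanishing of the coefficient of $\varphi_0$ in $\re^{u/z}\bq$. Then $-x$ and $x\tau$ are the coefficients of $z\varphi_0$ and $\varphi_1$.
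\end{proof}

All weights in $\cH_+$ are at least $-1$. By (c) and string invariance, $C_{g,n}$ therefore vanishes when one argument lies in $\re^{-u/z}\cH_{\geq n+1}$. In particular, it is a tensor of finite rank.

\section{Geometric Quantization and the Main Theorem}\label{sec:quant}

\subsection{Changes of Polarization and Graph Sums}

A \emph{polarization} of a branch is a closed Lagrangian subspace $\cP\subset\cH$ complementary to its tangent spaces. A covector $\alpha$ on a tangent space $T$ has the form $\Omega(\alpha_\cP,\cdot)$ for a unique $\alpha_\cP\in\cP$. The \emph{propagator} is the symmetric map
\[
\Delta:T^*\to T,\qquad\Delta\alpha=\alpha_\cP-\alpha_{\cH_-}.
\]
Define
\begin{equation}\label{eq:graphs}
C^\cP_{g,n}=\sum_{\gamma}\frac{\mathrm{Contr}(\gamma)}{|\mathrm{Aut}(\gamma)|},
\end{equation}
where $\gamma$ runs over connected stable graphs of genus $g$ with $n$ legs. The contribution of $\gamma$ is obtained by placing $C_{g_v,\mathrm{val}(v)}$ at each vertex and contracting with $\Delta$ along each edge. The contractions make sense because the vertex tensors have finite rank.

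We recall two standard properties of this rule \cite{CI}. First, $C^\cP_{g,n+1}$ is the derivative of $C^\cP_{g,n}$ in the affine coordinates $\cH/\cP$. Indeed, write $\cL$ as a graph over a fixed tangent space, with generating function $F_0$ vanishing to third order. The new coordinates are then $\bq-\Delta\,dF_0$, and the propagator at nearby points is $\Delta(1-F_0''\Delta)^{-1}$. So differentiation either attaches a leg to a vertex or inserts a trivalent genus-zero vertex in an edge or a leg. It follows that there are potentials $F_g^\cP$ with $F_g^\cP=C^\cP_{g,0}$ for $g\geq2$ and $dF_1^\cP=C^\cP_{1,1}$. Second, the rule is transitive under successive changes of polarization, because propagators add.

Let $\U$ be a bounded symplectic automorphism of $\cH$ such that $\cP=\U^{-1}\cH_-$ is a polarization. The theory $\widehat\U\D$ has cone $\U\cL$ and potentials $F_g^\cP\circ\U^{-1}$. This is Givental's operator \cite{Giv2}, which is the one used in \cite{GR2}, with its unstable vertices summed \cite{CI}. The genus-zero trees move the base point along the cone, and the chains of bivalent genus-zero vertices produce $\Delta$.

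\subsection{Statement of the Theorem}

Let $\U$ be a bounded linear symplectic automorphism of $\cH$. A \emph{choice of branches} consists of a branch of $\D^{LG}$ at a point $f$, polarized by $\U^{-1}\cH_-$, and a branch of $\D^{CY}$ at a point $f'$ with $[f']_+=[\U f]_+$. The potentials $F_g^\U$ of $\widehat\U\D^{LG}$ and the potentials $F_g^{CY}$ are then germs at the same point of $\cH_+$. The \emph{genus-$g$ correspondence} is the statement
\begin{equation}\tag{$E_g$}
F_g^\U=F_g^{CY}.
\end{equation}
For $g=0$, this means that $\U$ carries one germ of cone onto the other. Below, $u$ denotes the function $u$ of the FJRW branch. Let $\cN\subset\Sp(V)$ be the group of elements $N$ that preserve $V_-$ and act on $V/V_-$ by a scalar $c(N)$.

\begin{theorem}\label{thm:main}
Let $\U$ be a bounded linear symplectic automorphism of $\cH$.
\begin{enumerate}
\item $(E_0)$ holds for some choice of branches if and only if
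\[
\U=\pm\rho_a\,\re^{-\beta/z}R(z)\,M\,\U_{CR},
\]
where $|a|=1$, $\beta\in\bC$, $M\in\Gamma$, and $R=1+R_1z+\cdots$ is a positive loop.
\item If $(E_0)$ holds, then $(E_g)$ holds for all $g\geq2$ on the same branches, and
\[
F_1^\U=F_1^{CY}+\tfrac12\tr(R_1)\,u.
\]
If $\U$ is a matrix of Laurent polynomials in $z$, then $\tr R_1=0$.
\item If $(E_g)$ holds for one $g\geq1$, then $F_1^\U-F_1^{CY}$ depends only on $u$, and
\[
F_k^\U=\lambda^{k-1}F_k^{CY}\qquad\text{for all }k\geq2,
\]
where $\lambda$ is a nowhere vanishing holomorphic function of $u$ with $\lambda^{g-1}=1$. It is constant if $g\geq2$ or if $\U$ commutes with $z$.
\item If $\U$ is homogeneous and $g\geq1$, then $(E_g)$ holds for some choice of branches if and only if $\U=NM\U_{CR}$ with $M\in\Gamma$, $N\in\cN$, and $c(N)^{2g-2}=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The transformation $\re^{\kappa z/2}\U_{CR}$ satisfies $(E_g)$ for all $g\neq1$ and has genus-one defect $\kappa u$, so every value of the obstruction occurs. The transformations $N\U_{CR}$ realize every constant $\lambda$ allowed in (3). Those with $c(N)=1$ add a quadratic form to $F_0$ and change nothing else, so $(E_0)$ cannot be added to the conclusion of (3). We do not decide whether a nonconstant $\lambda$ can occur when $g=1$ and $\U$ does not commute with $z$.
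\end{remark}

\section{Reduction to Weight Zero and the Loop Graph}\label{sec:graphs}

In this section, we fix a branch of a theory of threefold type at a point with $u=0$. Let $\pr$ and $\pr'$ be the projections of $\cH$ onto a tangent space $T$ along $\cH_-$ and $\cP$, respectively. For $k\in\cH$, the definition of $\Delta$ gives
\begin{equation}\label{eq:Delta}
\Delta\big(\Omega(k,\cdot)|_T\big)=(\pr-\pr')k.
\end{equation}

\begin{proposition}\label{prop:graded}
Let $\cP$ be a polarization with $\cP\cap\cH_{\geq1}\neq0$. Along the leaf $u=0$, the following hold.
\begin{enumerate}
\item[(a)] The space $\cP\cap\cH_{\geq1}$ is a line, $\pr'$ preserves every $\cH_{\geq j}$, and $\gr\cP$ is a graded Lagrangian complement of $\gr T$.
\item[(b)] The restrictions to the leaf of the $F_g^\cP$, $g\geq1$, are functions of $h_0$, and they depend on $\cP$ only through $\gr\cP$.
\end{enumerate}
\end{proposition}

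\begin{proof}
By \eqref{eq:grT}, $T$ contains $\cH_{\geq2}$ and a hyperplane of $\cH_{\geq1}$. Hence $\cP\cap\cH_{\geq1}$ is a line complementary to that hyperplane, and $\pr'$ preserves $\cH_{\geq j}$ for $j\geq1$. Its $\Omega$-adjoint is $1-\pr'$, so it also preserves the orthogonal spaces $\cH_{\geq1-j}$. This proves (a).

Identify $T$ with $\cH_+$. Let $\alpha,\alpha'\in\cH_-$ be dual to coordinates of weights $i,j$, so that they have weights $-i,-j$. By \eqref{eq:Delta},
\[
\Delta(\alpha,\alpha')=-\Omega(\alpha',\pr'\alpha).
\]
By (a), this vanishes if $i+j<0$. If $i+j=0$, it depends only on $\gr T$ and $\gr\cP$.

Now expand a graph in \eqref{eq:graphs} by assigning a homogeneous basis vector to each half-edge. In a nonzero term, the weights have sum at least zero on every edge. By Lemma \ref{lem:basic}(c), they have sum at most zero at every vertex. A graph with one leg of positive weight therefore contributes nothing. For a graph with no leg, or with one leg of weight zero, all these sums are zero, and every factor depends only on $h_0$ and $\gr\cP$. The directions of nonnegative weight are those tangent to the leaf, so (b) follows.
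\end{proof}

It remains to differentiate across the leaves.

\begin{proposition}\label{prop:trace}
If $G$ is a positive loop and $\cP=G^{-1}\cH_-$ is a polarization, then
\[
\partial_uF_g^\cP=\tfrac12\,\delta_{g,1}\tr(G_0^{-1}G_1)\qquad(g\geq1).
\]
\end{proposition}

\begin{proof}
The string flow preserves $\cH_-$, $\cP$, and the theory, so it preserves the tensors \eqref{eq:graphs}. This settles the case $g\geq2$, and it reduces the case $g=1$ to a computation at $u=0$. Since $\partial_uF_1=0$, only the graph with one loop contributes. The flow moves tangent vectors by $\re^{-u/z}$, so $C_{0,3}(\partial_u,v,v')=-\Omega(v/z,v')$. By \eqref{eq:Delta},
\[
\partial_uF_1^\cP=\tfrac12\tr_T\big((\pr'-\pr)z^{-1}\big).
\]

Identify $T$ with $\cH_+$ by $[\,\cdot\,]_+$. Let $S\bq=[\bq/z]_+$, and let $\Lambda$ be the automorphism of $\cH_+$ given by $v\mapsto[Gv]_+$ for $v\in T$. Then $\pr z^{-1}=S$ and $\pr'z^{-1}=\Lambda^{-1}S\Lambda$. Since $G^{-1}(ze)\in\cP\cap\cH_{\geq1}$, Proposition \ref{prop:graded}(a) applies and shows that $\Lambda^{\pm1}$ preserve the filtration. They equal $G^{\pm1}$ on $\cH_{\geq2}$, so $\Lambda^{-1}S\Lambda-S$ vanishes on $\cH_{\geq3}$.

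Let $\pi$ and $\pi_3$ be the projections onto weights at most $2$ and weight $3$. Write $\Lambda_\pi=\pi\Lambda\pi$, an automorphism of the finite-dimensional space $\pi\cH_+$. Then
\[
\pi\Lambda^{-1}S\Lambda\pi=\Lambda_\pi^{-1}S\Lambda_\pi+\Lambda_\pi^{-1}S\pi_3\Lambda\pi.
\]
The first term has the same trace as $\pi S\pi$. The second has image in $\cH_2$ and acts there by $G_0^{-1}G_1$. Hence $\tr(\Lambda^{-1}S\Lambda-S)=\tr(G_0^{-1}G_1)$.
\end{proof}

\begin{corollary}\label{cor:genusone}
If $\D$ is of threefold type with frame $\Pi$ and $G\in\Sp(V)$, then $\widehat G\D$ is of threefold type with frame $G\Pi$. The function $f_1-\log(I_0^{\chi/24-2}I_{11}^{-1/2})$ of $b\in\cB$ is the same for both theories.
\end{corollary}

\begin{proof}
The cone $G\cL$ has the form \eqref{eq:cone}. By the two propositions, the new potentials depend only on $h_0$. For $g\geq2$ they are homogeneous of degree $2-2g$, because $C_{g,n}$ has degree $2-2g-n$ and $\Delta$ has degree zero.

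For $g=1$, we compute along the points $h=h_0$. There $T$ is graded and $\Lambda=[G(1+F_0'')]_+$ preserves weights. For $\alpha\in\cH_-$ we have $\Lambda^{-1}[G\alpha]_+=\pr'\alpha=-\Delta\alpha$. The loop graph therefore contributes
\[
-\tfrac12\tr(\Lambda^{-1}d\Lambda)=-\tfrac12\,d\log\det\Lambda,
\]
where the determinant is taken over the weights $-1,0,1$.

Mark the quantities of the frame $G\Pi$ with a tilde. By \eqref{eq:grT}, the determinant in weight $-1$ is $\tilde I_0/I_0$. In weight $0$ it is the Jacobian of $(x,x\tau)\mapsto(\tilde x,\tilde x\tilde\tau)$, namely $\tilde I_0^2\tilde I_{11}/(I_0^2I_{11})$. In weight $1$, give $h_0^\perp$ the volume form obtained by dividing that of $V$ by $\omega(h_0,\cdot)$, a construction that commutes with $G$. The projection $h_0^\perp\to V/\bC e$ has determinant proportional to $\omega(h_0,e)=5x$, so we get $\tilde I_0/I_0$ again.

Thus $F_1+2\log I_0+\frac12\log I_{11}$ is unchanged by $\widehat G$. By \eqref{eq:pot}, this is the claim.
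\end{proof}

\section{Changes of Frame and the Polynomial Formulation}\label{sec:frames}

We now show that the anomaly equations integrate to the action of $\Sp(V)$.

\begin{proposition}\label{prop:cov}
For every frame $\Pi$ and every $G\in\Sp(V)$, we have $\widehat G\D^\Pi=\D^{G\Pi}$.
\end{proposition}

\begin{proof}
By transitivity and continuity, we may take $\Pi=\Pi^{CY}$. Corollary \ref{cor:genusone} settles genus at most one and reduces the rest to the small potentials. We argue by induction on $g\geq2$.

A polynomial relation over $\bC(q)$ among the components of $\Pi^{CY}$ and their derivatives persists under $\Gamma$, and hence under $\Sp(V)$. So \eqref{eq:hae1}, \eqref{eq:hae2}, and the formula for $f_0'''$ hold for every $\D^{G\Pi}$.

Fix $b\in\cB$ with $I_0I_{11}\neq0$ in the frame $\Pi$. Let $F_k$ denote the potentials of $\widehat G\D^\Pi$, and put
\[
\epsilon(G)=F_g(G\Pi(b))-(5Y)^{1-g}P_g(A_1,B_1,B_2,B_3,Y),
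\]
with the generators evaluated at $b$ in the frame $G\Pi$. This function is holomorphic on a Zariski open subset of $\Sp(V)$, and $\epsilon(1)=0$. We must show that it is constant.

The $N\in\mathfrak{sp}(V)$ for which $\epsilon$ is invariant under the flow $G\mapsto\re^{sN}G$ form a Lie subalgebra $\mathfrak a$. Let a dot denote the derivative at $s=0$. The propagator from $\cH_-$ to $\re^{-sN}\cH_-$ satisfies $\dot\Delta\alpha=-[N\alpha]_+$. Only graphs with one edge contribute to first order, so the first term of $\epsilon$ has derivative
\begin{equation}\label{eq:oneedge}
\frac12\dot\Delta\Big(C_{g-1,2}+\sum_{i=1}^{g-1}C_{i,1}\otimes C_{g-i,1}\Big).
\end{equation}
We consider three kinds of $N$.

First, suppose that $N$ preserves the flag $\bC e\subset V_-$. By \eqref{eq:Hminus}, $\dot\Delta=0$. The flow multiplies $I_0$ and $I_{11}$ by constants, so it fixes the generators. Thus $\mathfrak a$ contains a Borel subalgebra.

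Second, let $N$ preserve $V_\pm$ and act on $V_+$ by $\dot x=x\tau$, with $x\tau$ fixed. Then $\dot\Delta$ is a multiple of $\varphi_0\otimes\varphi_2+\varphi_2\otimes\varphi_0$, so \eqref{eq:oneedge} vanishes by Lemma \ref{lem:basic}(d). From $\dot I_0=\tau I_0$ and $\dot I_{11}=-2\tau I_{11}$ we get
\[
(\dot A_1,\dot B_1,\dot B_2,\dot B_3)=I_{11}\big(-2,\ 1,\ A_1+2B_1,\ A_2+3A_1B_1+3B_2\big).
\]
Hence $\dot P_g=0$ by \eqref{eq:hae2}, and $N\in\mathfrak a$.

Third, let $p$ be the Darboux coordinate on $V$ dual to $x\tau$, and let $Nv=-p(v)\varphi_1$. Then $\dot\Delta=\varphi_1\otimes\varphi_1$, so \eqref{eq:oneedge} equals
\[
\tfrac12I_0^{2-2g}\Big(f_{g-1}''+\sum_{i=1}^{g-1}f_i'f_{g-i}'\Big).
\]
By induction, these are the small potentials of $\D^{G\Pi}$. On the cone $p=xf_0'$, so $\dot I_0=0$ and $\dot\tau=-f_0'$. It follows that $\dot A_1=-I_{11}f_0'''=-5Y/(I_0I_{11})^2$. By \eqref{eq:hae1}, the two terms of $\epsilon$ have the same derivative, and $N\in\mathfrak a$.

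A proper subalgebra that contains our Borel subalgebra preserves $\bC e$ or $V_-$. The second $N$ moves $\bC e$ and the third moves $V_-$. Therefore $\mathfrak a=\mathfrak{sp}(V)$.
\end{proof}

\begin{corollary}\label{cor:equiv}
The identity $\widehat\U_{CR}\D^{LG}=\D^{CY}$ is equivalent to the validity of \eqref{eq:fg} for the FJRW potentials in all genera $g\geq2$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:cov} uses no information about FJRW invariants. By that proposition, the identity says that $\D^{LG}=\D^{\Pi^{LG}}$. Now apply Lemma \ref{lem:type} and the genus-zero and genus-one parts of Theorem \ref{thm:lg}.
\end{proof}

In particular, Main Theorem 1.2 of \cite{CCF} may be used in place of \cite{GJR2} in Theorem \ref{thm:lg}.

\section{Genus-Zero Correspondences}\label{sec:zero}

\subsection{Symmetries of the Period Curve}

\begin{lemma}\label{lem:torelli}
Let $\gamma\in\mathrm{GL}(V)$, and let $b\mapsto b'$ be a local biholomorphism of $\cB$ such that $\gamma\Pi^{CY}(b)$ is proportional to $\Pi^{CY}(b')$. Then $b'=\delta b$ for a deck transformation $\delta$, and $\gamma\in\bC^*M_\delta$.
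\end{lemma}

\begin{proof}
Consider a curve germ in $\bP^3$ with coordinate $s$ and nonvanishing Wronskian. Its lift with constant Wronskian satisfies an equation $y''''+c_2y''+c_1y'+c_0y=0$. We use three classical facts \cite{Wil}. The condition $c_1=c_2'$ does not depend on the coordinate. When it holds, neither does the quartic differential $w\,ds^4$, where
\[
w=c_0-\tfrac3{10}c_2''-\tfrac9{100}c_2^2.
\]
Finally, in another coordinate $r$ we have $c_2=(r')^2\tilde c_2+5\{r,s\}$, where $\{r,s\}$ is the Schwarzian derivative. Take $dr=w^{1/4}ds$ and set $\ell=w'/(4w)$. Then
\[
J=(\tilde c_2/5)^2=\frac{(c_2/5-\ell'+\ell^2/2)^2}{w}
\]
is a function on the curve that is invariant under projective transformations.

For $\Pi^{CY}$, take $s=\log q$ and put $\zeta=Y-1$. A direct computation from the Picard-Fuchs operator gives $c_1=c_2'$ and
\[
c_2=\frac85\zeta+\frac32\zeta^2,\qquad w=-\frac{\zeta(1+\zeta)(46+255\zeta+225\zeta^2)}{2500}.
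\]
As $q\to0$, the numerator of $J$ tends to $1/32^2$. So $J$ is a rational function of $q$ with a simple pole at $q=0$.

Write $q,q'$ for the images of $b,b'$. The hypothesis gives $J(q)=J(q')$. Hence $(q,q')$ lies on an irreducible algebraic curve $Z\subset\bP^1\times\bP^1$ on which both coordinates are nonconstant. Choose a point of the normalization of $Z$ where $q=0$. The proportionality persists under analytic continuation on $Z$, so the local monodromies of the two pulled-back equations at this point are conjugate up to a scalar. The first is a single Jordan block. No power of the local monodromy at a point other than $0$ has this form, so $q'=0$ as well. Since $1/J$ is a local coordinate at $0$, we have $q'=q$ near this point, and hence on $Z$.

Thus $b'=\delta b$, and every $\Pi^{CY}(b)$ is an eigenvector of $M_\delta^{-1}\gamma$. The eigenvalue is locally constant and these vectors span $V$, so $M_\delta^{-1}\gamma$ is a scalar.
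\end{proof}

\subsection{Bounded Correspondences Are Loops}

\begin{proposition}\label{prop:loop}
If $\U$ satisfies $(E_0)$, then $\U=\rho_a\re^{-\beta/z}G(z)$ for a positive loop $G$.
\end{proposition}

\begin{proof}
Let $u'$ be the function $u$ of the GW branch. We first show that $\U$ takes leaves to leaves. As $f$ moves in a leaf, the fixed infinite-dimensional space $K=\U\re^{-u/z}\cH_{\geq2}$ lies in the tangent space at $\U f$. That tangent space contains $\re^{-u'(\U f)/z}\cH_{\geq2}$ with finite codimension. Hence the latter space contains a subspace of finite codimension in $K$. By Lemma \ref{lem:basic}(a), this cannot happen for two different values of $u'$. So $u'\circ\U=\sigma(u)$ for a local biholomorphism $\sigma$.

By Lemma \ref{lem:basic}(b), the operator
\begin{equation}\label{eq:Uu}
\U_u=\re^{\sigma(u)/z}\,\U\,\re^{-u/z}
\end{equation}
maps $\cH_{\geq0}$ onto itself. It satisfies
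\begin{equation}\label{eq:ode}
\partial_u\U_u=\sigma'(u)z^{-1}\U_u-\U_uz^{-1}.
\end{equation}
If $\U_u$ preserves $\cH_{\geq j}$ for all $u$, then \eqref{eq:ode} shows that it preserves $\cH_{\geq j-1}$. The same argument applies to $\U_u^{-1}$. Taking orthogonal spaces, we see that $\U_u$ maps every $\cH_{\geq j}$ onto itself.

Let $a_j(u)\in\mathrm{GL}(V)$ be the induced map in weight $j$. By \eqref{eq:ode}, $a_{j-1}=\sigma'a_j$. The sequence $(a_j)_{j\in\mathbb Z}$ is bounded by $\|\U_u\|$, so $|\sigma'|=1$. Hence $\sigma(u)=(u+\beta)/a$ with $|a|=1$. After replacing $\U$ by $\re^{\beta/z}\rho_a^{-1}\U$, we may assume that $\sigma(u)=u$. Then $\U_u$ is entire in $u$, and it preserves the filtration for all $u\in\bC$.

Let $\U_u^{(k)}$ be the component of $\U_u$ that raises weights by $k$. It is the average of $a^{-k}\rho_a\U_u\rho_a^{-1}$ over $|a|=1$, so passing to components does not increase norms. We claim that $\U_u^{(k)}$ commutes with $z$ and does not depend on $u$. This is trivial for $k<0$. Assume it for all indices below $k$. Equation \eqref{eq:ode} gives
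\[
[z^{-1},\U_u^{(k)}]=\partial_u\U_u^{(k-1)}=0.
\]
Because the lower components commute with $z$, the operator $\U_u^{(k)}$ is also the weight-$k$ component of
\[
\re^{-\bar uz}\,\U_u\,\re^{\bar uz}=\re^{u/z-\bar uz}\,\U\,\re^{\bar uz-u/z}.
\]
The function $\re^{\bar uz-u/z}$ has modulus one on the circle, so this operator has norm $\|\U\|$. By Liouville's theorem, $\U_u^{(k)}$ is constant, which proves the claim.

Thus $\U$ commutes with $z$ and preserves $\cH_{\geq0}$. It is therefore multiplication by a bounded holomorphic function on the disc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (2)]
The string and grading symmetries preserve $\cH_-$ and $\D^{CY}$. By Proposition \ref{prop:loop}, we may therefore assume that $\U=G(z)$ is a positive loop. Such a loop preserves $\cH_{\geq0}$ and the function $\Omega(h/z,h)$, and $(Gh)_0=G_0h_0$. So it carries the cone \eqref{eq:cone} with frame $\Pi^{LG}$ onto the cone with frame $G_0\Pi^{LG}$. By Lemma \ref{lem:torelli}, $(E_0)$ holds exactly when $G_0=\pm M_\delta\U_{CR}$ and the GW branch lies over $\delta b$, where $b$ is the point below the FJRW branch. Both branches exist for generic $b$. This proves (1), with $R=GG_0^{-1}$.

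The polarization $\cP=G^{-1}\cH_-$ has $\gr\cP=G_0^{-1}\cH_-$. By Propositions \ref{prop:graded} and \ref{prop:cov}, the potentials of $\widehat G\D^{LG}$ agree on the leaf $u=0$ with those of $\D^{\pm M_\delta\Pi^{CY}}$. By \eqref{eq:f1} and \eqref{eq:fg}, these potentials at $b$ are the potentials of $\D^{CY}$ at $\delta b$. Proposition \ref{prop:trace} gives their dependence on $u$, and $\tr(G_0^{-1}G_1)=\tr R_1$.

Finally, suppose that the original $\U$ is a matrix of Laurent polynomials. It commutes with $z$, so $a=1$, and $\beta=0$ by Lemma \ref{lem:basic}(a). Then $R$ and $R^{-1}$ are polynomial in $z$. Hence $\det R=1$ and $\tr R_1=0$.
\end{proof}

\section{Correspondences in a Single Positive Genus}\label{sec:positive}

Throughout this section we fix $g\geq1$.

\subsection{One Potential Determines the Frame}

\begin{lemma}\label{lem:trans}
On every branch of $\D^{CY}$, the function $f_g'$ is transcendental over $\bC(\tau)$.
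\end{lemma}

\begin{proof}
An algebraic relation would continue to a neighborhood of $q=0$, where $f_g'$ is a power series in $\re^\tau$. Its linear coefficient is the degree-one invariant. This is nonzero, because each of the $2875$ lines on a general quintic \cite{Katz} contributes the same nonzero amount \cite{FP}. A nonconstant periodic function is not algebraic.
\end{proof}

We use the following case of the Ax-Schanuel theorem.

\begin{theorem}[Bl\'azquez-Sanz--Casale--Freitag--Nagloo {\cite[Theorem A]{BCFN}}]\label{thm:AS}
Let $K$ be a semisimple group, and consider a principal $K$-bundle over a smooth irreducible variety, with a flat algebraic connection whose Galois group is $K$. Let $\mathcal V$ be an irreducible analytic germ in a horizontal leaf. If its Zariski closure has dimension less than $\dim\mathcal V+\dim K$, then $\mathcal V$ projects into an irreducible subvariety of the base over which the Galois group is a proper subgroup of $K$.
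\end{theorem}

\begin{proposition}\label{prop:frame}
Let $G\in\Sp(V)$. Suppose that $f_g'$ for $\D^{CY}$ near $b_1$ and $f_g'$ for $\D^{G\Pi^{CY}}$ near $b_2$ are the same germ of a function of $\tau$. Then $b_1=\delta b_2$ and $G=NM_\delta$, for a deck transformation $\delta$ and some $N\in\cN$.
\end{proposition}

\begin{proof}
Let $E$ be the variety of tuples $(q,v_0,\dots,v_3)\in\cM\times V^4$ with $\omega(v_i,v_j)=\omega(\theta^i\Pi^{CY},\theta^j\Pi^{CY})$. The right-hand sides are regular functions on $\cM$, and $E$ is a principal $\Sp(V)$-bundle of dimension $11$. The Picard-Fuchs equation is a flat connection on $E$, with Galois group $\Sp(V)$, whose horizontal sections are the frames. By \eqref{eq:f1} and \eqref{eq:fg}, $\tau$ and $f_g'$ are rational functions on $E$.

Parametrizing both frames by $\tau$ gives a horizontal curve germ $\mathcal V\subset E\times E$. The function field of its Zariski closure is generated by two fields, each of transcendence degree at most $11$. Both contain $\bC(\tau,f_g')$, which has transcendence degree $2$ by Lemma \ref{lem:trans}. So the closure has dimension at most $20$, whereas $\dim\mathcal V+\dim\Sp(V)^2=21$. By Theorem \ref{thm:AS}, $\mathcal V$ projects into an algebraic curve $Z\subset\cM\times\cM$ whose monodromy is not Zariski dense in $\Sp(V)^2$.

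Replace $Z$ by its smooth locus. Both projections to $\cM$ are dominant, so the Zariski closure of the monodromy surjects onto each factor. The group $\Sp(V)/\pm1$ is simple and has only inner automorphisms. By Goursat's lemma, the two pulled-back local systems become isomorphic on a cover of $Z$ of degree at most two. They are irreducible, so the flat homomorphisms between them form a line. By the theorem of the fixed part \cite{Schmid}, this line is a Hodge structure of weight zero, and so it has type $(0,0)$. The isomorphism therefore preserves $F^3$. In other words, a constant linear map takes $\Pi^{CY}(b_2(\tau))$ to a multiple of $\Pi^{CY}(b_1(\tau))$. Lemma \ref{lem:torelli} gives $b_1(\tau)=\delta b_2(\tau)$.

Now $N=GM_\delta^{-1}$ satisfies $\tau\circ N=\tau$ on the cone over $\Pi^{CY}$. This cone is Zariski dense in $V$, because $\Gamma$ is Zariski dense in $\Sp(V)$. So $N$ multiplies the linear forms $x$ and $x\tau$ by a common scalar, which means that $N\in\cN$.
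\end{proof}

Replacing a frame $\Pi$ by $N\Pi$, with $N\in\cN$, multiplies $I_0$ by $c(N)$ and fixes $\tau$. By \eqref{eq:f1} and \eqref{eq:fg}, its effect on the small potentials is
\begin{equation}\label{eq:scale}
f_k\longmapsto c(N)^{2k-2}f_k\qquad(k\geq1).
\end{equation}

\subsection{Arbitrary Transformations}

\begin{proof}[Proof of Theorem \ref{thm:main}(3) and (4)]
Assume $(E_g)$, and let $\cP=\U^{-1}\cH_-$. Define a biholomorphism $\Psi$ from the FJRW branch to the GW branch by $[\Psi f]_+=[\U f]_+$. Let $\eta(f)\in\cP$ represent $dF_g^\cP$ at $f$, and let $\eta'(f')\in\cH_-$ represent $dF_g^{CY}$ at $f'$. Then $(E_g)$ gives
\begin{equation}\label{eq:eta}
\U\eta(f)=\eta'(\Psi f).
\end{equation}

\emph{Step 1: $\Psi$ takes leaves to leaves.} By the observation after Lemma \ref{lem:basic}, there is an integer $n$, depending only on $g$, such that $C^\cP_{g,1}$ annihilates $\re^{-u/z}\cH_{\geq n}$. So on a fixed leaf, $\eta(f)$ stays in $\cP\cap\re^{-u/z}\cH_{\geq1-n}$. This space is finite-dimensional, because $\cP\cap\re^{-u/z}\cH_{\geq2}=0$. On the other hand, \eqref{eq:pot} shows that $\eta'\in\re^{-u'/z}\cH_{\geq-1}$, and $\eta'\neq0$ on a dense open set by Lemma \ref{lem:trans}. By \eqref{eq:eta} and Lemma \ref{lem:basic}(a), on that open set $u'\circ\Psi$ takes finitely many values on each leaf. Hence $u'\circ\Psi=\sigma(u)$ for a local biholomorphism $\sigma$.

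\emph{Step 2: the polarization is compatible with the filtration.} Define $\U_u$ by \eqref{eq:Uu}. The vector $\re^{-\sigma(u)/z}ze$ lies in $\cH_-$ and is orthogonal to the GW leaf $u'=\sigma(u)$. Since $\U f-\Psi f\in\cH_-$, it is also orthogonal to $\U f$ for every $f$ in the corresponding FJRW leaf. By Lemma \ref{lem:basic}(b),
\[
\nu(u):=\U_u^{-1}(ze)\in\cH_{\geq1}.
\]
Differentiating in $u$ gives
\begin{equation}\label{eq:nu}
\sigma'(u)\,\U_u^{-1}e=z^{-1}\nu-\partial_u\nu.
\end{equation}

Now fix $u$. The string symmetries preserve $\cH_-$ and both theories. We may therefore replace $\U$ by $\U_u$ and assume that the two leaves are $u=0$ and $u'=0$. Then $\nu\in\cP\cap\cH_{\geq1}$, so Proposition \ref{prop:graded} applies. It gives $\cH_{\geq1}=(T\cap\cH_{\geq1})\oplus\bC\nu$, and it shows that $dF_g^\cP$ annihilates the first summand. Since $\eta$ and $\nu$ both lie in $\cP$, it follows that $\eta\in\cH_{\geq1}^\perp=\cH_{\geq0}$ along the leaf. In the same way, $\eta'\in\cH_-\cap\cH_{\geq0}=V_-\oplus\bC ze$.

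\emph{Step 3: reduction to a homogeneous transformation.} The $V_-$-component of $\eta'$ is the differential of the function \eqref{eq:pot} on $V_+$. These differentials span $V_-$. Otherwise the function would depend on a single linear form, and homogeneity would make $f_g'$ rational, contrary to Lemma \ref{lem:trans}. By \eqref{eq:eta} and Step 2, we conclude that $\U^{-1}V_-\subset\cH_{\geq0}$.

Define $\iota:V_-\to\gr_0\cP$ by $\iota(v)=(\U^{-1}v)_0$. It is injective, because $\cP\cap\cH_{\geq1}=\bC\,\U^{-1}(ze)$. So it is an isomorphism of Lagrangian planes in $V$, and we can choose $G\in\Sp(V)$ with $G^{-1}|_{V_-}=\iota$. By \eqref{eq:nu}, the weight-one part of $\nu$ is a nonzero multiple of $zG^{-1}e$. Hence $\gr\cP$ and $G^{-1}\cH_-$ agree in nonnegative weights. Both are graded Lagrangians, so they are equal. Moreover, for $v\in V_-$ and $h$ in the leaf,
\[
\Omega(v,\Psi h)=\Omega(v,\U h)=\Omega(\U^{-1}v,h)=\omega(\iota v,h_0)=\omega(v,Gh_0).
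\]
So $(\Psi h)_0$ and $Gh_0$ have the same coordinates $x$ and $\tau$.

\emph{Step 4: conclusion.} By Propositions \ref{prop:graded} and \ref{prop:cov}, the restriction of $F_k^\cP$ to the leaf is the genus-$k$ potential of $\D^{G\Pi^{LG}}$, evaluated at $Gh_0$. By Step 3, $(E_g)$ now gives the hypothesis of Proposition \ref{prop:frame}, and so $G=NM_\delta\U_{CR}$ with $N\in\cN$. By \eqref{eq:scale}, on this leaf $F_k^\U=c(N)^{2k-2}F_k^{CY}$ for all $k\geq2$, and $F_1^\U-F_1^{CY}$ is constant.

Put $\lambda(u)=c(N)^2$. This function equals $F_2^\U/F_2^{CY}$, and $F_2^{CY}$ does not vanish identically on any leaf, so $\lambda$ is holomorphic. If $g\geq2$, then $(E_g)$ gives $\lambda^{g-1}=1$, and $\lambda$ is constant.

Suppose that the original $\U$ commutes with $z$. Then $\nu(u)=\re^{(u-\sigma(u))/z}\U^{-1}(ze)$ lies in $\cH_{\geq1}$ for all $u$, so $u-\sigma(u)$ is constant by Lemma \ref{lem:basic}(a). Hence $\U_u$, and with it our choice of $G$, does not depend on $u$. There are only countably many $\delta$, so $\lambda$ is constant. This proves (3).

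If $\U$ is homogeneous, the same argument gives $\sigma(u)=u$, and we may take $G=\U$. This proves the necessity in (4). The sufficiency follows from Proposition \ref{prop:cov} and \eqref{eq:scale}.
\end{proof}

\section{The Intersection of Four Quadrics}\label{sec:quadrics}

Lemma \ref{lem:torelli} uses the fact that the quintic has only one point of maximally unipotent monodromy. The smooth intersection $X$ of four quadrics in $\bP^7$ has two, and the B-model predicts different higher-genus potentials at the second one \cite{KKSS}. This leads to a counterexample to the analogue of Theorem \ref{thm:main}(2).

\begin{proposition}
There is a homogeneous symplectic transformation that identifies two branches of the genus-zero cone of $X$, and whose quantization does not identify their genus-one potentials, even up to a function of $u$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:type} and \ref{lem:basic} and Section \ref{sec:graphs} apply to $X$, with the pairing $16\delta_{a+b,3}$ and with $\chi=-128$. Put $\xi=2^8q$. By the mirror theorem \cite{Giv1}, the period vector $\Pi(\xi)$ is a fundamental solution of $\theta^4-\xi(\theta+\frac12)^4$, and
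\[
\omega(\Pi,\theta\Pi)=0,\qquad\omega(\Pi,\theta^3\Pi)=\frac{16}{1-\xi}.
\]
Any branch of $\xi^{-1/2}\Pi(1/\xi)$ satisfies the same equation and the same two identities. By the Leibniz rule, these determine every $\omega(\theta^i\Pi,\theta^j\Pi)$. Hence $\xi^{-1/2}\Pi(1/\xi)=G\Pi(\xi)$ for some $G\in\Sp(V)$, and $G$ carries the branch of the cone over $\xi$ to a branch over $1/\xi$.

Popa's genus-one formula \cite{Popa} reads
\[
f_1=\log\big(I_0^{-22/3}I_{11}^{-1/2}\big)+r(\xi),\qquad r(\xi)=-\tfrac1{12}\log(1-\xi)-\tfrac83\log\xi.
\]
In the frame $G\Pi$, the functions $I_0$, $\tau$, and $I_{11}$ become $\xi^{-1/2}I_0(1/\xi)$, $\tau(1/\xi)$, and $-I_{11}(1/\xi)$. By Corollary \ref{cor:genusone}, the transformed genus-one potential exceeds the continued one by
\[
\tfrac{11}3\log\xi+r(\xi)-r(1/\xi)=-\tfrac74\log\xi+\mathrm{const}.
\]
This is not constant on the leaves.
\end{proof}

\end{document}
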